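\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\circum}{\operatorname{circ}}

\title{Regular sublinear expanders without long cycles:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Liu, Wei and Yang disproved a Hamiltonicity conjecture of Montgomery by finding, for each $\eta>0$, sublinear expanders on $n$ vertices that are regular of degree $(\frac12+o(1))\log^2n$ and have circumference less than $\eta n$. Their proof rests on the biregular Ramanujan graphs of Marcus, Spielman and Srivastava. We give a short, self-contained proof with no spectral input. We reroute some edges of a union of cliques through a small set of new vertices, and verify expansion by one union bound and one count of disjoint stars. The admissible expansion constant also improves from order $\eta^2$ to order $\eta$.
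\end{abstract}

\section{Introduction}

Strong enough expansion forces a Hamilton cycle even in graphs of bounded degree, by a theorem of Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov~\cite{DMMPS}. It is natural to ask how much of this survives for the sublinear expanders of Koml\'os and Szemer\'edi~\cite{KS1,KS2}. These expand far more slowly, but they can be found inside every graph, which accounts for their many applications; see the surveys~\cite{Letzter,Montgomery}.

For a set $X$ of vertices in a graph $G$, we write $N_G(X)$ for the set of vertices outside $X$ that have a neighbor in $X$. The length of a longest cycle in $G$ is its \emph{circumference}, denoted by $\circum(G)$. Graphs are simple, and logarithms have base $e$.

\begin{definition}[\cite{KS1,KS2}]\label{def:KS}
Let $\eps_1,k>0$, and put $\rho(x):=\eps_1/\log^2(15x/k)$ for $x\ge k/2$. We call an $n$-vertex graph $G$ a \emph{KS $(\eps_1,k)$-expander} if all sets $X\subseteq V(G)$ with $k/2\le|X|\le n/2$ satisfy $|N_G(X)|\ge\rho(|X|)|X|$.
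\end{definition}

\subsection{Montgomery's conjecture and its counterexamples}

Regular graphs with a robust form of sublinear expansion and large enough polylogarithmic degree have nearly spanning cycles, as shown by Letzter, Methuku and Sudakov~\cite{LMS}. Their work led to the following conjecture.

\begin{conjecture}[Montgomery~\cite{Montgomery}]\label{conj}
If $\eps>0$ and $d$ is sufficiently large in terms of $\eps$, then all $d$-regular KS $(\eps,d)$-expanders are Hamiltonian.
\end{conjecture}

Chen, Liu, Wei and Yang~\cite[Theorem~1.6]{CLWY} refuted it with expanders in which every cycle misses most of the vertices. We reprove their theorem in the following form.

\begin{theorem}\label{thm:main}
Let $0<\eta<1/2$, $0<\eps_2\le1$ and $0<\eps_1\le\eps_0:=\eta/400$. For every integer $d$ that is sufficiently large in terms of $\eta$, there is a $d$-regular graph $G$, of order $n$ say, such that
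\begin{enumerate}[label=\textup{(\textbf{A\arabic*})}]
\item\label{A1} $G$ is a KS $(\eps_1,\eps_2d)$-expander,
\item\label{A2} $\circum(G)<\eta n$, and
\item\label{A3} $d=(1/2+o_d(1))\log^2n$.
\end{enumerate}
\end{theorem}

In~\cite{CLWY} this is proved for $\eps_2<1/20$, with $\eps_0=2^{-10}\eta^2$. The range above includes $\eps_2=1$, which is the normalization of Conjecture~\ref{conj}.

Other counterexamples to the conjecture are known. Hunter observed that the graphs of Meredith~\cite{Meredith} are among them (see~\cite{CLWY}), and Li and Tang~\cite{LT} gave examples with constant vertex expansion. Both families have nearly spanning cycles, so neither gives~\ref{A2}. We know of no earlier proof of the theorem other than the original one.

That proof takes many disjoint blocks, each a copy of $K_{d+1}$ minus a matching, and joins them through a small separator $S$. We keep this \emph{block--separator} design and the resulting circumference bound, both of which are due to~\cite{CLWY}. The difficulty lies in the expansion. In~\cite{CLWY}, the blocks are joined to $S$ along a biregular Ramanujan graph, whose existence comes from the method of interlacing families~\cite{MSS}. The expander mixing lemma is then applied in both directions between the blocks and $S$. The two estimates are combined in a case analysis, with a correction for blocks that meet the tested set $X$ in a single vertex.

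We instead join both ends of each deleted edge to the \emph{same} vertex of $S$, and count neighbors of $X$ using the disjoint stars centered in $S$. As soon as $X$ meets a block, every star attached to that block either contains a vertex of $N_G(X)$ or lies wholly in $X$. Stars of the second kind are bounded by counting degrees. So the only property we need is that each collection of blocks is attached to many stars. A star may be attached to one block several times without creating a multiple edge. We can therefore choose the attachments uniformly at random, with no conditioning, and a union bound gives the property.

\medskip
\noindent\textbf{Organization:} Section~\ref{sec:prelim} contains the union bound. Section~\ref{sec:construction} defines the graph and proves Theorem~\ref{thm:main}. Section~\ref{sec:conc} comments on the range of the parameters.

\section{Preliminaries}\label{sec:prelim}

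A map into $S$ is \emph{$h$-to-one} if each element of $S$ has exactly $h$ preimages. The next lemma is an instance of the classical first-moment argument for bipartite expanders, which goes back to Pinsker~\cite{Pinsker}; see also Pippenger~\cite{Pippenger}. We give the proof in full.

\begin{lemma}\label{lem:map}
Let $r,h,m,s$ be positive integers with $rm=hs$ and $h(3/4)^{r/2-5}\le1/2$. Let $M_1,\dots,M_m$ be disjoint sets of size $r$, and write $M_A:=\bigcup_{i\in A}M_i$. For any set $S$ of size $s$, there is an $h$-to-one map $f\colon M_{[m]}\to S$ such that
\begin{equation}\label{eq:map}
|f(M_A)|\ge\min\left\{\tfrac{r|A|}{10},\tfrac{3s}{4}\right\}\qquad\text{for all }A\subseteq[m].
\end{equation}
\end{lemma}

\begin{proof}
Choose $f$ uniformly among all $h$-to-one maps. Fix $a\in[m]$, and put
\[
w:=\lfloor\min\{ra/10,\,3s/4\}\rfloor,\qquad p:=w/s.
\]
If \eqref{eq:map} fails for a set $A$ of size $a$, then $M_A\subseteq f^{-1}(W)$ for some $W\subseteq S$ of size $w$. This is impossible if $w=0$, so assume $w\ge1$. For fixed $A$ and $W$, the set $f^{-1}(W)$ is a uniformly random $hw$-subset of a set of size $hs$. Hence it contains $M_A$ with probability at most $p^{ra}$.

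Since $p\le ra/s=ha/m$, we have $\binom ma\le(em/a)^a\le(eh/p)^a$. Since $p\le3/4$ and $e<(4/3)^4$, we have $e/p\le p^{-5}$. Also $5w\le ra/2$, and the hypothesis forces $r>10$. So the probability that \eqref{eq:map} fails for some set of size $a$ is at most
\[
\binom ma\binom sw p^{ra}
\le h^a\left(\tfrac ep\right)^{a+w}p^{ra}
\le h^ap^{ra-5a-5w}
\le\left(h(3/4)^{r/2-5}\right)^a\le2^{-a}.
\]
The lemma follows because $\sum_{a=1}^m2^{-a}<1$.
\end{proof}

\section{The rerouting construction}\label{sec:construction}

\subsection{The graph and its parameters}

Fix $0<\eta<1/2$. For an integer $d$ and a positive even integer $t$, set
\[
h:=\lfloor d/2\rfloor,\qquad r:=\lceil\eta d/4\rceil,\qquad m:=ht,\qquad s:=rt.
\]
Then $rm=hs$, and $r/h\to\eta/2$ as $d\to\infty$. From now on, $d$ is large enough in terms of $\eta$ that
\begin{equation}\label{eq:parameters}
d\ge30,\qquad h(3/4)^{r/2-5}\le\tfrac12,\qquad r(d+2)<\eta h(d+1).
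\end{equation}
In particular, $r<h$ and $s<m$.

\begin{definition}\label{def:G}
Take $m$ disjoint copies of $K_{d+1}$, whose vertex sets we call \emph{blocks}, and a set $S$ of $s$ further vertices. Choose a matching $M_i$ of $r$ edges in the $i$th copy, and let $f\colon M_{[m]}\to S$ be given by Lemma~\ref{lem:map}. Replace every edge $xy\in M_{[m]}$ by the path $xvy$, where $v=f(xy)$. If $d$ is odd, also add a perfect matching on $S$, which is possible as $s$ is even. The resulting graph is $G=G(d,t)$.
\end{definition}

Rerouting several edges through one new vertex is the \emph{pinching} operation from the theory of edge-connectivity; see~\cite{Frank}. It preserves the degrees of the old vertices, and here it gives each $v\in S$ exactly $2h$ neighbors in the blocks. Thus $G$ is simple and $d$-regular. Its order $n=m(d+1)+s$ satisfies
\begin{equation}\label{eq:order}
td\le m(d+1)\le n\le m(d+2)\le td^2.
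\end{equation}
The \emph{star} of $v\in S$ consists of $v$ and its $2h$ neighbors in the blocks. Since $M_{[m]}$ is a matching, the stars are pairwise disjoint.

\subsection{$G$ is a KS expander}

\begin{lemma}\label{lem:expansion}
Every $X\subseteq V(G)$ with $|X|\le n/2$ satisfies
\[
|N_G(X)|\ge\tfrac{\eta}{400}\min\left\{|X|,\tfrac nd\right\}.
\]
\end{lemma}

\begin{proof}
We may assume that $|N_G(X)|\le|X|/4$. Put $X^+:=X\cup N_G(X)$. Let $A\subseteq[m]$ be the set of indices of the blocks that meet $X$, and let $T$ be the set of vertices of $S$ whose stars meet $X^+$.

A vertex of a block is adjacent to all but at most one of the other vertices of that block. So each block indexed by $A$ has at most one vertex outside $X^+$. This has two consequences. First,
\[
d|A|\le|X^+|\le\tfrac58n\le\tfrac58m(d+2),
\]
which gives $|A|\le2m/3$ as $d\ge30$. Second, every pair in $M_A$ has an end in $X^+$, so $f(M_A)\subseteq T$. By~\eqref{eq:map},
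\begin{equation}\label{eq:T}
|T|\ge\min\left\{\tfrac{r|A|}{10},\tfrac{3s}4\right\}.
\end{equation}

Suppose that the star of some $v\in T$ avoids $N_G(X)$. It meets $X$ and is connected, so it lies inside $X$. Then all $h$ pairs in $f^{-1}(v)$ belong to $M_A$. Hence the number of such vertices $v$ is at most
\[
\tfrac{r|A|}{h}=\tfrac{s|A|}{m}\le\min\left\{\tfrac{r|A|}{15},\tfrac{2s}{3}\right\}\le\tfrac89|T|,
\]
where we used $h\ge15$, $|A|\le2m/3$ and \eqref{eq:T}. The other stars centered in $T$ are disjoint and each meets $N_G(X)$. Therefore
\begin{equation}\label{eq:stars}
|N_G(X)|\ge|T|/9.
\end{equation}

It remains to express \eqref{eq:T} in terms of $|X|$ and $n$. If $|T|\ge r|A|/10$, then $X\cap S\subseteq T$ gives
\[
|X|\le(d+1)|A|+|T|\le\tfrac{10(d+1)+r}{r}|T|\le\tfrac{11d}{r}|T|.
\]
Otherwise $|T|\ge3s/4$, and $s=rm/h\ge rn/d^2$ because $h\le d/2$ and $n\le2dm$. Either way, $|T|\ge\frac{r}{11d}\min\{|X|,n/d\}$. The lemma now follows from \eqref{eq:stars} and $r\ge\eta d/4$.
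\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G=G(d,t)$ with $t:=2\lceil e^{\sqrt{2d}}\rceil$. By \eqref{eq:order}, $\log n=\sqrt{2d}+O(\log d)$, which gives~\ref{A3}.

A cycle avoiding $S$ stays in one block and so has at most $d+1$ vertices. A cycle with $j\ge1$ vertices in $S$ consists of these vertices and at most $j$ paths, each inside a block, so it has at most $j(d+2)$ vertices. By \eqref{eq:parameters},
\[
\circum(G)\le s(d+2)<\eta m(d+1)\le\eta n,
\]
which is~\ref{A2}.

For \ref{A1}, put $k:=\eps_2d$. For $x\ge k/2$ we have $L:=\log(15x/k)\ge\log7.5>2$. Thus $\rho(x)\le\eps_1$, and $x\rho(x)$ is increasing, since its derivative is $\eps_1(L-2)/L^3$. Moreover $15n/k\ge n/d\ge t$, so $\rho(n)\le\eps_1/\log^2t\le\eps_1/d$. Whenever $k/2\le|X|\le n/2$, Lemma~\ref{lem:expansion} therefore gives
\[
\rho(|X|)|X|\le\min\{\eps_1|X|,\,n\rho(n)\}\le\eps_1\min\left\{|X|,\tfrac nd\right\}\le|N_G(X)|.\qedhere
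\]
\end{proof}

\section{Concluding remarks}\label{sec:conc}

Lemma~\ref{lem:expansion} and the circumference bound hold for every positive even $t$, and the proof of \ref{A1} uses only $\log^2t\ge d$. So each sufficiently large fixed degree admits infinitely many graphs satisfying \ref{A1} and \ref{A2}. One can also trade expansion for degree. Given $C\ge1$, take $t=2\lceil e^{\sqrt{d/C}}\rceil$. Then $d=(C+o(1))\log^2n$ and $\rho(n)\le C\eps_1/d$, so \ref{A1} and \ref{A2} hold whenever $\eps_1\le\eta/(400C)$.

\subsection{Limitations of the construction}

A single block of $G(d,t)$ has at most $r=\lceil\eta d/4\rceil$ external neighbors. For fixed $\eps_2$, the linear dependence of $\eps_0$ on $\eta$ is therefore the best these graphs allow. The degree scale $\log^2n$ cannot be improved by any construction. Adapting an argument of Ma and Zhao~\cite{MZ}, Li, Li, Methuku and Tang~\cite{LLMT} showed that a regular sublinear expander has a cycle of length at least $(1-\eta)n$ once its degree exceeds a sufficiently large constant times $\log^2n$.

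Finally, \cite{CLWY} also contains a separate result on edge expanders, proved by a different construction, which we have not considered here.

\end{document}
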